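\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\In}{In}

\title{Completely independent spanning trees in Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spanning trees of a graph are completely independent if no two of them share an edge or a non-leaf vertex. Randall Shaw \cite{shaw} found \((\frac1{12}+o(1))n\) such trees in the Cartesian power \(H^n\) of any connected graph \(H\), and asked for the correct constant for the hypercube. We determine the constant for every \(H\): it is the minimum, over non-empty vertex sets \(S\) of \(H\), of the number of edges meeting \(S\) divided by \(|S|\). Thus \(H^n\) has asymptotically as many completely independent spanning trees as it has edge-disjoint ones. Our trees also have asymptotically optimal diameter. The same holds for every product of connected graphs of bounded order, so Hasunuma's conjecture, which is false in general, is asymptotically true for all these graphs.
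\end{abstract}

\section{Introduction}

Spanning trees \(T_1,\dots,T_k\) of a graph are \emph{completely independent} if they are pairwise edge-disjoint and, for any two vertices, the \(k\) paths joining them in these trees are internally disjoint. Hasunuma \cite{has1} introduced such families as a means of fault-tolerant routing.

By a theorem of Nash-Williams \cite{nw} and Tutte \cite{tutte}, every \(2k\)-edge-connected graph has \(k\) edge-disjoint spanning trees. Hasunuma \cite{has2} conjectured that, likewise, every \(2k\)-connected graph has \(k\) completely independent ones. P\'eterfalvi \cite{pet} showed that in fact no amount of connectivity guarantees even two. It remains natural to ask what happens in the graphs that are used as networks. Many of these, such as hypercubes, tori, grids and Hamming graphs, are \emph{Cartesian powers} \(H^n\). The vertices of \(H^n\) are the words of length \(n\) over \(V(H)\), and an edge moves one coordinate along an edge of \(H\). The Cartesian product \(H_1\times\dots\times H_n\) is defined in the same way.

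For the hypercube \(Q_n=K_2^n\), Pai and Chang \cite{pc} constructed two completely independent spanning trees, and Barabde, Mane and Kandekar \cite{bmk} constructed three. Randall Shaw \cite{shaw} then obtained \((\frac1{12}+o(1))n\), both in \(Q_n\) and in \(H^n\) for every connected \(H\). He asked for the best constant for \(Q_n\), and whether the maximum number of trees, divided by \(n\), converges at all.

We answer these questions for every \(H\). For \(S\subseteq V(H)\), let \(e^*(S)\) be the number of edges with at least one end in \(S\), and put
\[\rho(H)=\min_{\varnothing\neq S\subseteq V(H)}\frac{e^*(S)}{|S|}.\]

\begin{theorem}\label{thm:main}
Let \(H\) be a connected graph with at least two vertices. The maximum number of completely independent spanning trees in \(H^n\) is \((\rho(H)+o(1))n\).
\end{theorem}

The upper bound is a simple count, and holds even for edge-disjoint trees. So the theorem says that in high dimension complete independence costs asymptotically nothing. If \(H\) is \(d\)-regular then \(\rho(H)=d/2\), and so the constant is \(\frac12\) for the hypercube, \(1\) for the torus \(C_q^n\), and \(\frac{q-1}2\) for the Hamming graph \(K_q^n\). For the grid with \(q\) vertices on each side it is \(1-\frac1q\).

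A spanning tree of a graph \(G\) of radius \(r(G)\) has diameter at least \(2r(G)-1\), and \(r(H^n)=n\cdot r(H)\). The trees of \cite{shaw} meet this bound asymptotically, and we can retain this property.

\begin{theorem}\label{thm:diam}
For \(H\) as above, \(H^n\) has \((\rho(H)-o(1))n\) completely independent spanning trees, each of diameter at most \(2n\cdot r(H)+O(\sqrt n\log n)\).
\end{theorem}

Finally, the factors need not be equal.

\begin{theorem}\label{thm:mixed}
Fix \(h\), and let \(G=H_1\times\dots\times H_n\), where each \(H_i\) is connected and has between \(2\) and \(h\) vertices. The maximum number of completely independent spanning trees in \(G\) is \(\sum_i\rho(H_i)+o(n)\). This remains true if the trees must have diameter \((2+o(1))r(G)\).
\end{theorem}

Since \(\rho(H_i)\) is at least half the minimum degree of \(H_i\), any such product which is \(2k\)-connected has \((1-o(1))k\) completely independent spanning trees. This is the asymptotic form of Hasunuma's conjecture. Some error term is needed, as the exact form fails for \(Q_{10}\) \cite{pytc} and many other hypercubes \cite{bmk}.

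The difficulty in Theorem \ref{thm:main} is that \(H\) is arbitrary. The non-leaves of the trees form disjoint dominating sets, and a uniformly random partition of \(H^n\) into linearly many parts leaves a positive proportion of the vertices undominated by each part. In \cite{shaw} this is overcome using Hamming codes. These use one bit from each coordinate, which is why the resulting bound does not grow with the degree of \(H\). To reach \(\rho(H)\) for regular \(H\) we must use almost every edge of \(H^n\), although \(H\) may have no symmetry at all.

Products of a small number of factors were studied by Hasunuma and Morisaka \cite{hm} and by Darties, Gastineau and Togni \cite{dgt}. The survey \cite{survey} describes work on many other networks.

\section{Overview}

We begin with the upper bound in all three theorems.

\begin{lemma}\label{lem:upper}
If each \(H_i\) has at least two vertices, then \(H_1\times\dots\times H_n\) has at most \((1-2^{-n})^{-1}\sum_i\rho(H_i)\) edge-disjoint spanning trees.
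\end{lemma}
\begin{proof}
Let \(S_i\) attain \(\rho(H_i)\), and let \(S=S_1\times\dots\times S_n\). Exactly \(|S|\sum_i\rho(H_i)\) edges meet \(S\). If some vertex lies outside \(S\), then rooting a spanning tree there shows that it uses at least \(|S|\) of these edges. Otherwise it uses \(|S|-1\) of them, and \(|S|\geq 2^n\).
\end{proof}

For the lower bound we work with colourings, which need not be proper. In an oriented graph with coloured vertices, a vertex \emph{sees} a colour if it has an out-neighbour of that colour. A graph is \emph{\(k\)-full} if it has an orientation and a colouring with \(k\) colours in which every vertex sees every colour. This property is preserved by decreasing \(k\), and by taking a product with any other graph. The next lemma is a version of the characterisations of Hasunuma \cite{has1} and Araki \cite{araki}.

\begin{lemma}\label{lem:trees}
Suppose \(G\) is oriented and coloured with \(k\) colours so that every vertex sees every colour, and each colour class induces a connected graph of radius at most \(s\). Then \(G\) has \(k\) completely independent spanning trees of diameter at most \(2s+2\).
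\end{lemma}
\begin{proof}
For each colour \(\alpha\), take a spanning tree of its class of radius at most \(s\). Form \(T_\alpha\) by joining every other vertex to an out-neighbour of colour \(\alpha\). Every non-leaf of \(T_\alpha\) has colour \(\alpha\), and so does the head of every edge of \(T_\alpha\). Hence no two trees share an edge or a non-leaf.
\end{proof}

Most of our work goes into showing that \(H^n\) is \((\rho(H)-o(1))n\)-full. We do this in three stages.

In Section 3, we build a random colouring in which any given vertex is expected to see almost every colour. We split the coordinates into blocks, and let the colour be a sum in \(\Z_k\) with one term for each block. A move within a block changes its term by some `step', and we want the steps available at a vertex to be almost all distinct. As in R\"odl's nibble \cite{rodl}, we proceed in rounds, with each round avoiding the steps already used. The danger is that a move in an early block may then alter the terms of later blocks. We prevent this in two ways. Each term will depend on only boundedly many facts about the earlier steps, and the blocks will grow rapidly in size, so that there are very few later blocks to disturb.

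In Section 4, we pass from a given vertex to all vertices at once. A union bound is hopeless here. Instead, we take many copies of the previous construction and divide them into teams. Each team uses an outcome of the random colouring which is selected by the other teams, in such a way that most teams are always well served.

In Section 5, we supply the few missing colours using some extra coordinates. Then in Section 6 we connect the colour classes, which needs only \(O(\sqrt n)\) more coordinates.

We use two standard tools \cite{as}. The \emph{bounded differences inequality} states that if \(X\) is a function of independent variables, and changing the \(i\)th variable changes \(X\) by at most \(c_i\), then \(\Pr(|X-\E X|\geq s)\leq 2\exp(-2s^2/\sum c_i^2)\). The \emph{local lemma} states that if each of finitely many events has probability at most \(q\) and is mutually independent of all but at most \(\Delta\) others, where \(eq(\Delta+1)\leq1\), then with positive probability none occurs.

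\section{Seeing almost every colour on average}

Throughout this section, fix a set \(B\) of size \(b\), a prime \(p\), and a map \(\sigma:B\to\F_p\). Extend \(\sigma\) to words over \(B\) by summing over the letters. The \emph{type} of an arc \(x\to z\) is \(\sigma(z)-\sigma(x)\). Types are carried along for use in Section 4.

Fix also a real \(d>0\) and a random acyclic digraph \(D\) on \(B\) such that, for every \(v\in B\) and \(t\in\F_p\), the expected number of arcs of type \(t\) leaving \(v\) is exactly \(d\).

\begin{theorem}\label{thm:average}
Let \(0<\eps<\frac12\), let \(m\) be sufficiently large, and put \(k=\lceil dm/(1-\eps)\rceil\). There is a random pair \((\Gamma,f)\), where \(\Gamma\) is a Cartesian product of \(m\) possible values of \(D\) and \(f:B^m\to\Z_k\), with the following property. For every \(x\in B^m\) and \(t\in\F_p\), the expected number of colours which \(x\) does not see along arcs of \(\Gamma\) of type \(t\) is at most \(2\eps k\).
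\end{theorem}

Put \(\eta=\eps/8\). In this section, implied constants may depend on \(b,p,d\) and \(\eps\), but never on \(m\) or \(x\).

\subsection{The classes}

We first sort the vertices of a power of a digraph into classes, so that the out-neighbours of a vertex are mostly in different classes, while its in-neighbours are mostly in boundedly many. The device of choosing the first element in a random order comes from min-wise hashing \cite{minhash}.

\begin{claim}\label{clm:classes}
There are \(\ell\) and \(T\), depending only on \(b\) and \(\eta\), such that the following holds for every acyclic digraph \(D_0\) on \(B\) and every \(s\). We can randomly give each \(x\in B^s\) a class \(K(x)\) and a set \(\In(x)\) of at most \(\ell\) classes, and declare some arcs of \(D_0^s\) to be \emph{good}, so that:
\begin{enumerate}
\item Each class has a label in \(\F_p\) and a depth in \(\{0,\dots,T-1\}\). The label of \(K(x)\) is \(\sigma(x)\), and every class in \(\In(x)\) has smaller depth than \(K(x)\).
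\item If \(x\to z\) is good, then \(K(x)\in\In(z)\).
\item The good arcs leaving any one vertex end in distinct classes.
\item Each arc is good with probability at least \(1-\eta\).
\end{enumerate}
\end{claim}
\begin{proof}
Put \(\lambda=\eta/(4b)\) and \(T=\lceil4b/\eta\rceil\), choose \(\ell_0\) with \((1-\lambda/2)^{\ell_0}\leq\eta/4\), and let \(\ell=b^2\ell_0\). The \emph{profile} \(\pi(x)\) of a word \(x\) records the number \(\pi_v(x)\) of occurrences of each letter \(v\). An \emph{ancestor} of \(x\) is a word obtained as follows: for each arc \(u\to v\) of \(D_0\), select exactly \(\lfloor\lambda\pi_v(x)\rfloor\) of the positions where \(x\) has \(v\), and write \(u\) there. The selected sets must be disjoint, which is possible as \(b\lambda<1\). Order \(B^s\) uniformly at random, let \(w(x)\) be the first ancestor of \(x\), and set
\[K(x)=(\pi(x),w(x)).\]

Choose a bijection \(h:B\to[b]\) which increases along arcs, and a uniformly random \(c\in\Z_T\). A class \((\pi,w)\) has label \(\sum_v\pi_v\sigma(v)\), and its depth is the residue of \(c+\sum_v\pi_vh(v)\) modulo \(T\). Along any given arc, the depth increases with probability at least \(1-b/T\).

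To define \(\In(z)\), consider an arc \(u\to v\) of \(D_0\) such that \(v\) occurs in \(z\). For each \(i\) with \(z_i=v\), let \(z^i\) be \(z\) with its \(i\)th letter changed to \(u\). These words have a common profile \(\pi\). Let \(A_i\) be the set of ancestors of \(z^i\) whose \(i\)th letter is still \(u\), and let \(A=\bigcup_iA_i\). For each of the first \(\ell_0\) words \(w\) of \(A\), or all of them if there are fewer, put \((\pi,w)\) into \(\In(z)\), provided its depth is less than that of \(K(z)\). Doing this for every such arc gives the first property.

A word \(w\in A_i\) has the letter \(u\) in exactly \(\lfloor\lambda\pi_v\rfloor+1\) of the \(\pi_v+1\) positions where \(z\) has \(v\). It lies in \(A_j\) for each such position \(j\), since swapping positions \(i\) and \(j\) fixes \(w\) and takes \(z^i\) to \(z^j\). The sets \(A_i\) have equal size, so
\begin{equation}\label{eq:pool}
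\frac{|A_i|}{|A|}=\frac{\lfloor\lambda\pi_v\rfloor+1}{\pi_v+1}\geq\frac\lambda2.
\end{equation}

Now let \(x\to z\) be an arc which changes position \(i\) from \(u\) to \(v\). Call it good if \(K(x)\in\In(z)\) and \(w(z)_i=v\). By symmetry, each of the events \(w(x)_i\neq u\) and \(w(z)_i\neq v\) has probability at most \(b\lambda\). If \(w(x)_i=u\), then \(w(x)\) is the first word of \(A_i\). So by \eqref{eq:pool}, the arc fails to be good with probability at most
\[2b\lambda+(1-\lambda/2)^{\ell_0}+b/T\leq\eta.\]

Finally, suppose that this arc is good, and that \(x\to z'\) is another arc with \(K(z')=K(z)\). Comparing profiles, it also changes a \(u\) to a \(v\), and so \(z'_i=u\). But the ancestor \(w(z')=w(z)\) has \(v\) in position \(i\). Hence \(v\to u\) is an arc of \(D_0\), contradicting acyclicity.
\end{proof}

\subsection{The lists}

Choose constants \(1=q_0\leq q_1\leq\dots\leq q_{T-1}\) in turn, so that
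\begin{equation}\label{eq:lists}
\left(1-(\eps/2)^{\ell q_{\tau-1}}\right)^{q_\tau}\leq\eta\qquad\text{for }1\leq\tau<T.
\end{equation}
Give each class of depth \(\tau\) a list of \(q_\tau\) uniformly random elements of \(\Z_k\), with all entries independent.

Let \(Z=(Z_t)_{t\in\F_p}\) be a family of subsets of \(\Z_k\), which we think of as the steps not yet used. The \emph{queries at \(z\)} are the questions `is \(\gamma-\gamma'\in Z_t\)?', where \(\gamma\) is an entry of \(K(z)\), \(\gamma'\) is an entry of some \(K'\in\In(z)\), and \(t\) is the label of \(K(z)\) minus that of \(K'\). There are \(O(1)\) queries at \(z\), and each concerns a uniformly random element of \(\Z_k\).

An entry of \(K(z)\) is \emph{valid at \(z\)} if all the queries at \(z\) involving it are answered positively. Let \(g^Z(z)\) be the first valid entry, or the first entry if none is valid. An arc \(x\to z\) is \emph{useful} if it is good and some entry is valid at \(z\). Its \emph{step} is then \(g^Z(z)-g^Z(x)\). The step of a useful arc of type \(t\) lies in \(Z_t\), whichever entry of \(K(x)\) was selected.

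The \emph{bias} of a set \(A\subseteq\Z_k\) is
\[\max_{\xi\in\Z_k\setminus\{0\}}\Big|\frac1k\sum_{\gamma\in A}e^{2\pi\mathrm{i}\xi\gamma/k}\Big|.\]
The usual counting argument for quasirandom sets \cite{cg} shows that if the biases are small, then steps are nearly uniform.

\begin{claim}\label{clm:uniform}
Fix the classes and a good arc \(x\to z\) of type \(t\). Fix a family \(Z\) whose sets all have size at least \(\eps k/2\) and bias at most \(\beta\). Then there is \(w\in[1-\eta,1]\) such that, over the choice of the lists,
\[\sum_{\gamma\in Z_t}\Big|\Pr(x\to z\text{ is useful and has step }\gamma)-\frac{w}{|Z_t|}\Big|=O(\beta).\]
\end{claim}
\begin{proof}
Consider the queries at \(x\) and at \(z\) together. No two involve the same pair of entries, as \(K(z)\) has greater depth than every other class concerned. Fix a pattern of answers which makes the arc useful. It determines which entries are selected at \(x\) and \(z\), and so the step is the subject of one particular query, whose answer is positive.

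Let \(\phi:\Z_k\to[-1,1]\). Then \(\phi(\text{step})\mathbf 1_{\text{pattern}}\) is a product with one factor for each query. The factor for the step is \(\phi\mathbf 1_{Z_t}\). Every other factor has the form \(\mathbf 1_A(\gamma-\gamma')\), where \(A\) is a set of \(Z\) or its complement. For any \(U,V:\Z_k\to[-1,1]\), Fourier expansion and the Cauchy--Schwarz inequality give
\[\big|\E\,(\mathbf 1_A(\gamma-\gamma')-|A|/k)U(\gamma)V(\gamma')\big|\leq\beta.\]
By conditioning on all entries other than \(\gamma\) and \(\gamma'\), we may therefore replace these other factors by their means, one at a time, at a total cost of \(O(\beta)\). Summing over the patterns, we obtain
\[\E\,\phi(\text{step})\mathbf 1_{\text{useful}}=\frac{w}{|Z_t|}\sum_{\gamma\in Z_t}\phi(\gamma)+O(\beta).\]
Here \(w\) is the probability that the arc would be useful if the queries were answered independently, each positively with probability equal to the density of its set. By \eqref{eq:lists}, \(w\geq1-\eta\). As \(\phi\) was arbitrary, the claim follows.
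\end{proof}

\subsection{The levels}

Put \(R=\lceil4b^2/(\eps d)^2\rceil\) and \(L=\lfloor(m/R)^{1/(R+1)}\rfloor\), so that \(k=\Theta(L^{R+1})\). Set aside \(R\) \emph{levels}, each of \(L^{R+1}\) coordinates, and divide level \(i\) into \emph{blocks} of \(L^i\) coordinates. The remaining \(o(m)\) coordinates are given any value of \(D\), and are ignored from now on.

Independently for each block \(a\), sample a copy of \(D\) and use it in all the coordinates of \(a\). This defines \(\Gamma\). Then choose classes and lists for the block as above, giving functions \(g_a^Z\). Write \(x_a\) for the restriction of \(x\in B^m\) to \(a\).

We define families \(Z^1(x),\dots,Z^{R+1}(x)\). Start with \(Z^1_t(x)=\Z_k\) for all \(t\). Given \(Z=Z^i(x)\), consider the arcs of type \(t\) leaving \(x_a\), for all blocks \(a\) in level \(i\). Obtain \(Z_t^{i+1}(x)\) from \(Z_t\) by deleting the steps of those which are useful with respect to \(Z\). Notice that \(Z^i(x)\) depends only on the coordinates and random choices in levels below \(i\). Our colouring is
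\[f(x)=\sum_{i=1}^R\ \sum_{a\text{ in level }i}g_a^{Z^i(x)}(x_a).\]

We first check that a move in one block is unlikely to disturb the others.

\begin{claim}\label{clm:stable}
Suppose \(x\) and \(z\) differ in just one coordinate, which lies in a block \(a\) of level \(i\). With probability \(1-O(1/L)\),
\[f(z)-f(x)=g_a^{Z^i(x)}(z_a)-g_a^{Z^i(x)}(x_a).\]
\end{claim}
\begin{proof}
Let \(\Delta_j=\sum_t|Z^j_t(x)\mathbin\triangle Z^j_t(z)|\). Then \(\Delta_j=0\) for \(j\leq i\), and \(\Delta_{i+1}\leq2bL^i\). So we need only consider the terms from levels \(j>i\).

Condition on the levels below \(j\). At any fixed vertex of a block in level \(j\), the probability that \(Z^j(x)\) and \(Z^j(z)\) answer some query differently is \(O(\Delta_j/k)\). The usefulness and step of an arc are determined by the lists and the answers at its two ends. Only \(O(k)\) arcs are considered in level \(j\), and they are the same for \(x\) as for \(z\). Hence \(\E\Delta_{j+1}=O(\E\Delta_j)\), and as \(R\) is constant, \(\E\Delta_j=O(L^i)\) for all \(j\).

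There are only \(O(L^{R-i})\) blocks in the levels above \(i\). The probability that the term of any of them changes is therefore \(O(L^{R-i}\cdot L^i/k)=O(1/L)\).
\end{proof}

It remains to show that almost every step gets used.

\begin{claim}\label{clm:nibble}
For every \(x\) and \(t\), we have \(\E|Z_t^{R+1}(x)|\leq(3\eps/2+o(1))k\).
\end{claim}
\begin{proof}
The number of arcs of a given type leaving \(x\) has mean at most \(dm\leq(1-\eps)k\), and each block contributes independently at most \(b\) times its size. By the bounded differences inequality, with probability \(1-o(1)\) all the sets \(Z^i_t(x)\) have size at least \(\eps k/2\).

We show by induction on \(i\) that, with probability \(1-o(1)\), they also have bias \(o(1)\). This is trivial for \(i=1\). Condition on an outcome of the levels below \(i\) for which \(Z=Z^i(x)\) has both properties, and fix \(t\). For a block \(a\) in level \(i\), let \(\nu_a(\gamma)\) be the expected number of useful arcs of type \(t\) and step \(\gamma\) leaving \(x_a\). Let \(\mu_a(\gamma)\) be the probability that there is at least one. Averaging Claim \ref{clm:uniform} over the digraph and classes of the block gives
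\[\sum_{\gamma\in Z_t}\Big|\nu_a(\gamma)-\frac{w_a}{|Z_t|}\Big|=o(L^i),\qquad\text{for some }w_a\text{ with }(1-\eta)^2dL^i\leq w_a\leq dL^i.\]
Two useful arcs leaving \(x_a\) can have the same step only if the lists of two distinct classes share a value. For each pair of arcs this has probability \(O(1/k)\). Thus \(\sum_\gamma|\nu_a(\gamma)-\mu_a(\gamma)|=O(L^{2i}/k)=o(L^i)\).

The blocks are independent, so \(\gamma\in Z_t\) survives level \(i\) with probability \(\prod_a(1-\mu_a(\gamma))\). It follows that
\begin{equation}\label{eq:survive}
\sum_{\gamma\in Z_t}\big|\Pr(\gamma\in Z_t^{i+1}(x))-\theta\big|=o(k),\qquad\text{where }\theta=\prod_a\Big(1-\frac{w_a}{|Z_t|}\Big).
\end{equation}
In particular, each Fourier coefficient in the definition of the bias of \(Z_t^{i+1}(x)\) has expectation \(o(1)\). Each of the \(L^{R+1-i}\) blocks affects such a coefficient by \(O(L^i/k)\), and the squares of these bounds sum to \(O(1/L)\). So its real or imaginary part deviates from the mean by more than \(L^{-1/4}\) with probability \(e^{-\Omega(\sqrt L)}\). A union bound over fewer than \(pk\) coefficients completes the induction.

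Now let \(W=\sum_aw_a\leq bm/R\). By \eqref{eq:survive}, the conditional expectation of the number of elements deleted from \(Z_t\) in level \(i\) is
\[(1-\theta)|Z_t|+o(k)\geq W-\frac{W^2}{2|Z_t|}-o(k)\geq(1-2\eta)dL^{R+1}-\frac{\eps k}{4R}-o(k),\]
using \(k\geq dm\) and the choice of \(R\). Over all levels, we expect to delete at least \((1-2\eta)(1-\eps)k-\eps k/4-o(k)\) elements, which gives the claim.
\end{proof}

Every \(\gamma\notin Z_t^{R+1}(x)\) is the step of some arc \(x\to z\) of type \(t\). By Claim \ref{clm:stable}, the expected number of useful arcs leaving \(x\) for which \(f(z)-f(x)\) differs from the step is \(O(m/L)=o(k)\). Together with Claim \ref{clm:nibble}, this proves Theorem \ref{thm:average}.

\section{Seeing almost every colour at every vertex}

From now on \(H\) is a fixed connected graph with at least two vertices, and \(\rho=\rho(H)\).

\begin{theorem}\label{thm:every}
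The graph \(H^n\) has an orientation and a colouring with at most \(\rho n\) colours in which every vertex sees at least \((\rho-o(1))n\) colours.
\end{theorem}

Fix a small \(\eps>0\) and a prime \(p\geq1/\eps\), and put \(\delta=\sqrt{2\eps}\).

\subsection{The orientation}

This is where the constant \(\rho\) enters the construction.

\begin{claim}\label{clm:order}
There is a random acyclic orientation of \(H\) in which every vertex has expected out-degree at least \(\rho\).
\end{claim}
\begin{proof}
By the minimax theorem, it suffices to find, for each probability distribution \(w\) on \(V(H)\), an acyclic orientation whose \(w\)-average out-degree is at least \(\rho\). List the vertices in decreasing order of \(w\), and orient all edges forwards. The average is then
\[\sum_{uv\in E(H)}\max(w_u,w_v)=\int_0^\infty e^*(\{v:w_v>s\})\,ds\geq\rho\int_0^\infty|\{v:w_v>s\}|\,ds=\rho.\qedhere\]
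\end{proof}

Use this orientation in every coordinate of \(H^j\), where \(j\) is a large constant. The result is again acyclic. Let \(B=V(H^j)\), and let \(d=(1-\eps)\rho j/p\).

Choose \(\sigma:B\to\F_p\) uniformly at random. For \(v\in B\) and \(t\in\F_p\), consider the sum of \(\Pr(v\to v')\) over the neighbours \(v'\) with \(\sigma(v')-\sigma(v)=t\). Given \(\sigma(v)\), this is a sum of \(O(j)\) independent variables in \([0,1]\) with mean at least \(\rho j/p\). So it is less than \(d\) with probability \(e^{-\Omega(j)}\). Each such event is mutually independent of all but \(O(j^2)\) others, so by the local lemma we can fix \(j\) and \(\sigma\) for which none occurs. By deleting arcs with suitable probabilities, we obtain a random acyclic digraph \(D\) as required in Section 3.

For large \(m\), apply Theorem \ref{thm:average}, with \(k=\lceil\rho jm/p\rceil\). Write \(P=B^m\). We call the outcomes \(\omega=(\Gamma_\omega,f_\omega)\) \emph{designs}; they form a finite probability space \(\Omega\). For \(v\in P\), the \emph{loss} \(\lambda_\omega(v)\) is the proportion of pairs \((t,\gamma)\in(\F_p\setminus\{0\})\times\Z_k\) such that \(v\) does not see \(\gamma\) along an arc of type \(t\). Thus \(\E\lambda_\omega(v)\leq\delta^2\) for every \(v\).

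\subsection{The teams}

We need a strategy for a kind of hat guessing game; see \cite{hats} for other such games. Let \(\mathcal R\) be the family of subsets of \(\Omega\) of probability at most \(\delta\).

\begin{claim}\label{clm:hats}
For some \(M\) there are functions \(s_1,\dots,s_M:\mathcal R^M\to\Omega\), where \(s_h\) does not depend on its \(h\)th argument, such that every \(A\in\mathcal R^M\) has \(s_h(A)\in A_h\) for at most \(2\delta M\) values of \(h\).
\end{claim}
\begin{proof}
For each \(h\) and each choice of the other \(M-1\) arguments, sample the value of \(s_h\) independently from \(\Omega\). A given \(A\) fails with probability at most \(2e^{-2\delta^2M}\), and shares a sample with at most \(M|\mathcal R|\) other tuples. For large \(M\), the local lemma applies.
\end{proof}

Fix a prime \(W>8p|P|/\delta\). Let \(N=(p^a-1)/(p-1)\), where \(a\) is large in terms of everything chosen so far. We regard the vertices of \(H^{jmN}\) as words \(x=(x_1,\dots,x_N)\in P^N\). Divide \([N]\) into \(M\) intervals, as equal as possible, which we call \emph{teams}.

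Each team \(I\) makes a report of the designs which would serve it badly. For \(v\in P\), let \(n_v\) be the number of \(i\in I\) with \(x_i=v\). The \emph{offset} of the team is \(\sum_{i\in I}i\,\sigma(x_i)\), where \(\sigma(x_i)\) is read as an integer in \(\{0,\dots,p-1\}\). Let \(\tilde n_v\) be the largest integer which is at most \(n_v\) and congruent to the offset modulo \(W\). The \emph{report} of \(I\) is
\[A_I(x)=\Big\{\omega\in\Omega:\sum_{v\in P}\tilde n_v\lambda_\omega(v)>\delta|I|\Big\}.\]
As \(\tilde n_v\leq n_v\), Markov's inequality shows that \(A_I(x)\in\mathcal R\). Feeding the \(M\) reports into Claim \ref{clm:hats} gives each team \(I\) a design, which does not depend on the positions in \(I\). For \(i\in I\), write \(\omega_i(x)\) for this design.

If the design of \(I\) is not in its report, then the losses at its positions sum to at most \(\delta|I|+W|P|\). This holds for all but \(2\delta M\) teams. As \(N\) is large, every \(x\) satisfies
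\begin{equation}\label{eq:loss}
\sum_{i=1}^N\lambda_{\omega_i(x)}(x_i)\leq4\delta N.
\end{equation}

A move will often change the designs of the other teams. The purpose of the offset is to ensure that moves of the same type in the same position usually change them in the same way. Given \(x\), call a pair \((i,t)\in[N]\times(\F_p\setminus\{0\})\) \emph{steady} if all the words \(z\) which differ from \(x\) only in position \(i\), and have \(\sigma(z_i)-\sigma(x_i)=t\), give the same reports as each other.

\begin{claim}\label{clm:steady}
For every \(x\), at most \(\delta N\) pairs are not steady.
\end{claim}
\begin{proof}
Let \(i\) belong to a team \(I\), with counts \(n_v\) and offset \(\theta\) at \(x\). Only the report of \(I\) can change. All the words \(z\) in question have the same offset \(\theta+ic\), where \(c\equiv t\pmod p\) and \(0<|c|<p\). Their counts lie in \(\{n_v-1,n_v,n_v+1\}\). These three numbers round to the same value unless \(\theta+ic\) is congruent to \(n_v\) or \(n_v+1\) modulo \(W\). Given \(c\) and \(v\), this confines \(i\) to two residue classes modulo \(W\). So \(I\) contributes at most \(4p|P|(|I|/W+1)\leq\delta|I|\) pairs which are not steady.
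\end{proof}

\subsection{The labelling}

We combine the positions using the Hamming code over \(\F_p\), as Kabatyanskii and Panchenko \cite{kp} did in constructing covering codes. Choose one non-zero vector from each one-dimensional subspace of \(\F_p^a\), and call these \(u_1,\dots,u_N\). Give \(x\) the colour
\[F(x)=\Big(\sum_{i=1}^N\sigma(x_i)u_i,\ \sum_{i=1}^Nf_{\omega_i(x)}(x_i)\Big)\in\F_p^a\times\Z_k.\]
This uses at most \(((p-1)N+1)k\leq\rho jmN\) colours, since \(m\) and \(N\) are large. The two ends of an edge in position \(i\) have the same design \(\omega=\omega_i(x)\). Orient the edge as in \(\Gamma_\omega\) if it appears there, and arbitrarily otherwise.

Fix \(x\) and a pair \((i,t)\), and consider the arcs of type \(t\) leaving \(x_i\) in \(\Gamma_{\omega_i(x)}\). They lead to out-neighbours \(z\) of \(x\), and all add \(tu_i\) to the first component of \(F\). So different pairs give disjoint sets of colours. If the pair is steady, then these words \(z\) all have the same designs. The second component of \(F(z)\) is then \(f_{\omega_i(x)}(z_i)\) plus a constant. By \eqref{eq:loss} and Claim \ref{clm:steady}, the number of colours that \(x\) sees is therefore at least
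\[(1-5\delta)(p-1)Nk\geq(1-5\delta)(1-\eps)\rho jmN.\]

To treat all dimensions, fix a large \(m_0\geq1/\eps\). Once \(a\) is large enough, the construction works for each of the finitely many \(m\) with \(m_0\leq m\leq(p+1)m_0\). Consecutive values of \(N\) have ratio at most \(p+1\). So for large \(n\) we can choose \(N\) such that \(m=\lfloor n/(jN)\rfloor\) lies in this range. Then \((1-\eps)n\leq jmN\leq n\), and we let the colouring ignore the remaining coordinates. As \(\eps\) was arbitrary, this proves Theorem \ref{thm:every}.

\section{Seeing every colour}

\begin{theorem}\label{thm:full}
The graph \(H^n\) is \(k\)-full for some \(k=(\rho-o(1))n\).
\end{theorem}

We use an inefficient colouring on a few further coordinates to supply what Theorem \ref{thm:every} misses. This is an analogue for partitions of a recursion used for covering codes and Tur\'an systems \cite{cek,ksv,pik}. The inefficient colouring is essentially the labelling of \cite{shaw}.

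\begin{claim}\label{clm:crude}
For every \(k\geq 1\), the graph \(H^{4k}\) is \(k\)-full.
\end{claim}
\begin{proof}
Let \(S\) be a spanning tree of \(H\). Then \(S^2\) is connected and contains a cycle, so it can be oriented with every out-degree positive. It also has a proper \(2\)-colouring \(\chi\), with values in \(\F_2\). Choose \(a\) with \(k\leq2^a\leq2k\), index the factors of \((S^2)^{2^a}\) by \(\F_2^a\), and give \((y_u)\) the colour \(\sum_u\chi(y_u)u\). A move in factor \(u\) adds \(u\) to the colour, so every vertex sees all \(2^a\) colours.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Fix a large integer \(T\), and let \(n\) be large. Regard the colours of Theorem \ref{thm:every} as elements of \(\Z_T\times[K]\), where \(K=\lceil\rho n/T\rceil\). For \(x\in H^n\), let \(C(x)\) be the set of \(c\in[K]\) such that \(x\) fails to see some colour \((\tau,c)\). Then \(|C(x)|=o(n)\), uniformly in \(x\). So for some \(J=o(n)\) we can choose maps
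\[\phi_x:[J]\to(\Z_T\setminus\{0\})\times[K]\]
whose images contain \((\Z_T\setminus\{0\})\times C(x)\). By Claim \ref{clm:crude}, we can orient \(H^{4TJ}\) and colour it with \(\Z_T\times[J]\) so that every vertex sees every colour.

Give \(H^n\times H^{4TJ}\) the product orientation. If \(x\) has colour \((\tau,c)\) and \(y\) has colour \((\tau',i)\), then give \((x,y)\) the colour
\[(\tau-\tau',c)\ \text{ if }\tau\neq\tau',\qquad\text{and}\qquad\phi_x(i)\ \text{ if }\tau=\tau'.\]
We check that \((x,y)\) sees each \((\alpha,c^*)\) with \(\alpha\neq0\). If \(c^*\notin C(x)\), move \(x\) to an out-neighbour of colour \((\tau'+\alpha,c^*)\). Otherwise \((\alpha,c^*)=\phi_x(i^*)\) for some \(i^*\), and we move \(y\) to an out-neighbour of colour \((\tau,i^*)\).

Hence \(H^{n+o(n)}\) is \((T-1)K\)-full. Since \((T-1)K\geq(1-1/T)\rho n\) and \(T\) was arbitrary, the theorem follows.
\end{proof}

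\section{Constructing the trees}

\subsection{Cartesian powers}

We allow an extra factor, which will be useful for Theorem \ref{thm:mixed}. Taking it to be a single vertex gives Theorem \ref{thm:diam}, and then Lemma \ref{lem:upper} gives Theorem \ref{thm:main}.

\begin{theorem}\label{thm:connect}
For any connected graph \(G'\), the graph \(G=H^n\times G'\) has \((\rho-o(1))n\) completely independent spanning trees of diameter at most \(2r(G)+O(\sqrt n\log n)\). The error terms do not depend on \(G'\).
\end{theorem}
\begin{proof}
As in \cite{shaw}, we travel within a colour class along coordinates which the colouring ignores. We vary which coordinates these are, so that only a few are ignored at a time.

Put \(L=\lfloor\sqrt n\rfloor-1\) and \(P=H^L\). By Theorem \ref{thm:full}, \(P^L\) has an orientation and a colouring \(f\) by \(\Z_k\) in which every vertex sees every colour, where \(k=(\rho-o(1))n\). Let \(X\) and \(Y\) be the smallest powers of \(H\) with at least \(k\) and at least \(L+1\) vertices respectively. Each has \(O(\log n)\) factors, and \(L(L+1)\leq n-\sqrt n\). So for large \(n\) we may write
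\[G=P^{L+1}\times X\times X\times Y\times U,\]
with \(U\) connected. Fix surjections \(s:V(X)\to\Z_k\) and \(\beta:V(Y)\to[L+1]\), and a preferred vertex in each set \(s^{-1}(\gamma)\). Fix also a spanning tree of \(Y\), with root \(y_0\) and proper \(2\)-colouring \(\chi:V(Y)\to\{0,1\}\). For \(x\in P^{L+1}\), let \(x_{-i}\in P^L\) be \(x\) with its \(i\)th factor omitted. Colour \(G\) by
\[F(x,w_0,w_1,y,u)=f(x_{-\beta(y)})+s(w_{\chi(y)}).\]
Orient each edge which changes \(x_{-\beta(y)}\) as in \(P^L\), and the rest arbitrarily. Then every vertex sees every colour.

Starting from any vertex of colour \(\alpha\), we describe a walk within its class. The \(Y\)-coordinate follows a walk in the spanning tree which visits every vertex, ends at \(y_0\), and has length at most \(3|Y|\).
\begin{itemize}
\item While the \(Y\)-coordinate is \(y\), the colour ignores \(x_{\beta(y)}\). We move this factor to a fixed centre of \(P\) by a shortest path, unless it is there already.
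\item Suppose the next vertex is \(y'\). As \(\chi(y')\neq\chi(y)\), the colour also ignores \(w_{\chi(y')}\). We move it to the preferred vertex with \(s\)-value \(\alpha-f(x_{-\beta(y')})\). The step from \(y\) to \(y'\) now preserves the colour, and we take it.
\item At the end, we move \(w_{1-\chi(y_0)}\) to a fixed vertex of \(X\), and \(u\) to a fixed centre of \(U\).
\end{itemize}
When we finish, every factor of \(x\) is at the centre, and \(w_{\chi(y_0)}\) is the unique preferred vertex giving colour \(\alpha\). So the endpoint depends only on \(\alpha\). Radii add under Cartesian products, \(|Y|=O(\sqrt n)\), and \(X\) has diameter \(O(\log n)\). Hence the walk has length at most
\[(L+1)r(P)+r(U)+O(\sqrt n\log n)\leq r(G)+O(\sqrt n\log n).\]
The result follows from Lemma \ref{lem:trees}.
\end{proof}

\subsection{Generalising to Cartesian products}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
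The upper bound is Lemma \ref{lem:upper}. For the lower bound, first note that \(\rho\) of a product is at least the sum of \(\rho\) over its factors. Indeed, orienting each factor as in Claim \ref{clm:order} gives every vertex at least this expected out-degree, and the out-degrees in a set \(S\) sum to at most \(e^*(S)\).

Let \(q\) be the number of isomorphism classes of possible factors, fix \(M>q\), and put \(n'=\lfloor n/M\rfloor\). Group isomorphic factors of \(G\) into sets of size \(n'\) for as long as possible. For large \(n\), this expresses \(G\) as \(H^{n'}\times G'\), where \(H\) has between \(1\) and \(2M\) factors and \(G'\) has fewer than \(qn'\). Each \(\rho(H_i)\) is at most \(h\), so
\[n'\rho(H)\geq\sum_i\rho(H_i)-hqn/M.\]
There are only finitely many possibilities for \(H\). So Theorem \ref{thm:connect} gives \(\sum_i\rho(H_i)-hqn/M-o(n)\) completely independent spanning trees of diameter \(2r(G)+o(n)\). As \(r(G)\geq n\) and \(M\) was arbitrary, we are done.
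\end{proof}

\section{Further questions}

Write \(f_H(n)\) for the maximum number of completely independent spanning trees in \(H^n\). Our proof gives a very poor rate of convergence for \(f_H(n)/n\), because of the rapid growth of the lists in \eqref{eq:lists}. On the other hand, the obstructions for the hypercube in \cite{bmk,pytc} cost only a single tree.

\begin{question}
Is \(f_H(n)=\rho(H)n-O(1)\) for every connected graph \(H\) with at least two vertices?
\end{question}

We have also relied on the factors having bounded order. It would be interesting to know whether, for regular graphs, it is enough to have many factors.

\begin{question}
Given \(\eps>0\), is there an \(n_0\) such that \(f_H(n)\geq(\frac12-\eps)dn\) for every \(n\geq n_0\), every \(d\geq1\), and every connected \(d\)-regular graph \(H\)?
\end{question}

\end{document}
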